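# A Complexity Classification of Dynamic Epistemic Logics

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The satisfiability problem of Dynamic Epistemic Logic (DEL) is known to be NEXPTIME-complete over arbitrary Kripke models when the language has a union operator on events. Whether union is needed, and what happens over S5 and the other usual classes of models, were left open. We settle both questions for the fifteen logics of the modal cube and for every number of agents. Union matters only for a single agent with a Euclidean relation. The problem is NEXPTIME-complete over multi-agent S5, but EXPSPACE-complete over K4, KD4 and S4. We also classify every extension of public announcement logic by a fixed event frame. Its satisfiability problem is complete for NP, PSPACE, NEXPTIME or EXPSPACE, according to a pattern in the frame that we call a fork. Forks also separate tractable from intractable model checking.

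## 1. INTRODUCTION

DEL describes how the beliefs of agents change when an event occurs. Events are given by event models [Baltag et al., 1998], and the frame of an event model determines the kind of communication: public, private, semi-private, and so on. An application typically fixes a few such frames and a logic of knowledge or belief, such as S5, S4 or KD45. The relevant complexity is therefore the one that results from these two choices.

Two extreme cases are well understood. Satisfiability is PSPACE-complete for public announcement logic [Lutz, 2006]. Aucher and Schwarzentruber [2013] proved that it is NEXPTIME-complete for the language with arbitrary event models and union, over arbitrary Kripke models. Their lower bound relies on union. They asked whether union can be dispensed with, and whether the complexity is the same over other epistemic logics. Theorem 3 gives the following answer, where each entry is a completeness result.

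| Base logic | With union | Without union |
|---|---|---|
| K4, KD4, S4 | EXPSPACE | EXPSPACE |
| Euclidean logics, one agent | NEXPTIME | NP |
| All other cases | NEXPTIME | NEXPTIME |

Theorem 4 then determines which event frames are responsible for these bounds. Adding a frame without a *fork* to public announcement logic leaves the complexity of the base logic unchanged. Adding a frame with a fork makes the problem NEXPTIME-complete or EXPSPACE-complete. For instance, private announcements stay in PSPACE, whereas over S5 and S4 every frame that does more than a public announcement is hard.

The reason is that $m$ updates on a frame with a fork can store $m$ bits, over which a formula can then quantify. Without a fork, only polynomially many sequences of events need to be told apart.

Section 2 fixes the framework and defines forks. Section 3 treats model checking and develops our two main tools. Section 4 classifies the satisfiability problem. Section 5 discusses related work and Section 6 concludes.

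## 2. DYNAMIC EPISTEMIC LOGIC

### 2.1 Epistemic language

We fix a countably infinite set of atoms and a finite non-empty set $AGT$ of agents. A *frame* is a non-empty set with one binary relation for each agent. An *epistemic model* $\mathcal M=(W,R,V)$ is a frame with a valuation. *Epistemic formulas* are built from atoms with $\neg$, $\wedge$ and $B_a$. The formula $B_a\varphi$ holds at $w$ when $\varphi$ holds throughout $R_a(w)$, and $\langle B_a\rangle$ is the dual of $B_a$.

A *logic* $L$ is a choice of conditions among seriality, reflexivity, symmetry, transitivity and Euclideanness. In an $L$-frame or an $L$-model, every relation satisfies them. There are fifteen logics, which we group into three families:

- *plain*: K, KD, KT, KB, KDB, KTB;
- *Euclidean*: K5, KD5, K45, KD45, KB5, S5;
- *K4-like*: K4, KD4, S4.

We will use the following elementary fact.

**(E)** In a Euclidean relation, all points reachable from a given point in at least one step have the same set of successors, and they belong to this set.

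### 2.2 Event models and product update

An *event model* $\mathcal E=(E,S,Pre)$ is a finite frame $(E,S)$ with a formula $Pre(e)$ for each event $e\in E$. The worlds of $\mathcal M\otimes\mathcal E$ are the pairs $(w,e)$ such that $\mathcal M,w\models Pre(e)$. Such a pair has the valuation of $w$. Its $a$-successors are the worlds $(v,f)$ with $v\in R_a(w)$ and $f\in S_a(e)$.

The *public announcement* $\varphi!$ has a single event, with precondition $\varphi$ and a loop for every agent. It restricts a model to the worlds satisfying $\varphi$.

### 2.3 Languages of DEL

DEFINITION 1. The language $\mathcal L_{DEL}$ is given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid B_a\varphi\mid[\pi]\varphi,\qquad \pi::=\mathcal E,e\mid\pi\cup\pi,$$
where preconditions are previously constructed formulas of $\mathcal L_{DEL}$. The formula $[\mathcal E,e]\varphi$ holds at $w$ if $Pre(e)$ fails at $w$ or $\mathcal M\otimes\mathcal E,(w,e)\models\varphi$. The formula $[\pi\cup\pi']\varphi$ means $[\pi]\varphi\wedge[\pi']\varphi$, and $\langle\pi\rangle$ is the dual of $[\pi]$.

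This is the language of [Aucher and Schwarzentruber, 2013]. As there, the size $|\mathcal E|$ counts events, arrows and the sizes of the preconditions, and $|\varphi|$ counts each occurrence of an event model with its size.

DEFINITION 2. Let $\mathcal F$ be a finite frame. The language $\mathcal L(\mathcal F)$ consists of the union-free formulas in which every event model is a public announcement or has frame $\mathcal F$. Its sublanguage $\mathcal L^{ep}(\mathcal F)$ allows only epistemic formulas as preconditions.

Fixing $\mathcal F$ amounts to fixing an action signature in the sense of [Baltag and Moss, 2004]. Finitely many frames can be handled at once by taking their disjoint union.

### 2.4 Forks

For a word $u=a_1\dots a_k$ over $AGT$, let $S_u$ be the relation "follow $S_{a_1}$, then $S_{a_2}$, and so on". The empty word $\epsilon$ gives the identity.

DEFINITION 3 (FORK). A *fork* of $\mathcal F=(E,S)$ consists of words $\alpha,\beta,\gamma$, an agent $b$ and events $e,f,f'$ such that
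$$S_{\alpha\beta\gamma}=S_\gamma,\qquad f\in S_\gamma(e),\qquad f'\in S_{\beta\gamma}(e),$$
and the sets $S_b(f)$ and $S_b(f')$ are non-empty and distinct. The fork is *simple* if $\alpha=\beta=\epsilon$. It is *repeating* if $\gamma$ ends with $b$.

Thus a simple fork is a pair of events that are reached from $e$ by the same word and that $b$ perceives differently. Each kind of fork can be detected effectively, since there are finitely many relations $S_u$.

EXAMPLE 1.

(a) The frame of *semi-private announcements* has two events, with $S_a$ total and the other relations equal to the identity. For $b\ne a$, it has a simple repeating fork with $\gamma=ab$.

(b) The frame of *private announcements* to a group $G$ has events $e$ and $skip$. The event $e$ has a loop for the agents in $G$ and an arrow to $skip$ for the others, and $skip$ has all loops. Here $S_u$ is a function that depends only on the set of letters of $u$. So $S_{\alpha\beta\gamma}=S_\gamma$ implies $S_{\beta\gamma}=S_\gamma$, and there is no fork. The same holds for a disjoint union of such frames.

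(c) Take one agent $b$ and two events swapped by $S_b$. There is no simple fork, but there is a fork with $\alpha=\beta=\gamma=b$.

LEMMA 1. *A reflexive frame has a simple repeating fork, unless all its relations are one and the same equivalence relation. In that case it has no fork.*

PROOF. Suppose that $f\in S_a(e)$ and $S_b(f)\neq S_b(e)$. Then $e,f\in S_{ab}(e)$ form a simple repeating fork. If this never happens, then $f\in S_a(e)$ implies $f\in S_b(f)=S_b(e)$ for all $b$. So the relations coincide and are an equivalence relation. All events reachable from a given one then have the same successors, which excludes a fork. □

In the exceptional case, an executable update is bisimilar to the public announcement of a disjunction of preconditions.

## 3. MODEL CHECKING PROBLEM

We consider the following problem for a fixed language.

**Input**: a finite epistemic model $\mathcal M$, a world $w$ and a formula $\varphi$;

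**Output**: yes iff $\mathcal M,w\models\varphi$.

### 3.1 Upper bound

We translate formulas into epistemic formulas, merging sequences of events that have the same successors.

A *context* is a list $\Gamma=(\mathcal E_1,e_1)\dots(\mathcal E_k,e_k)$. We write $\mathcal M\otimes\Gamma$ for the iterated product. Its worlds are pairs $(w,s)$, where $s=(s_1,\dots,s_k)$ is a tuple of events. Put
$$S_a(s)=S_a(s_1)\times\dots\times S_a(s_k),\qquad view(s)=(S_a(s))_{a\in AGT}.$$
For $k=0$, the set $S_a(s)$ consists of the empty tuple. For a set $X$ of tuples, let $views(X)=\{view(s):s\in X\}$. For a view $\sigma$ and an event $f$, let $\sigma\cdot f=(\sigma_a\times S_a(f))_a$, so that $view(s,f)=view(s)\cdot f$.

We define epistemic formulas $tr(\Gamma,\sigma,\psi)$, and $ex(\Gamma,X,\rho)$ for a non-empty product set $X$ and $\rho\in views(X)$. The map $tr$ fixes atoms and commutes with $\neg$ and $\wedge$. The other clauses are:
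$$\begin{aligned}
tr(\Gamma,\sigma,B_a\psi)&=B_a\bigwedge_{\rho\in views(\sigma_a)}\big(ex(\Gamma,\sigma_a,\rho)\to tr(\Gamma,\rho,\psi)\big),\\
tr(\Gamma,\sigma,[\mathcal E,e]\psi)&=tr(\Gamma,\sigma,Pre(e))\to tr(\Gamma(\mathcal E,e),\sigma\cdot e,\psi),\\
tr(\Gamma,\sigma,[\pi\cup\pi']\psi)&=tr(\Gamma,\sigma,[\pi]\psi)\wedge tr(\Gamma,\sigma,[\pi']\psi),\\
ex(\epsilon,X,\rho)&=\top,\\
ex(\Gamma(\mathcal E,e),X\times Y,\rho)&=\bigvee_{\substack{\sigma\in views(X),\ f\in Y\\ \sigma\cdot f=\rho}}\big(ex(\Gamma,X,\sigma)\wedge tr(\Gamma,\sigma,Pre(f))\big).
\end{aligned}$$
We write $tr(\varphi)$ for the translation in the empty context.

LEMMA 2. *The formula $tr(\varphi)$ is equivalent to $\varphi$ in all models. It has modal depth at most $|\varphi|$ and is computable in time $2^{O(|\varphi|^2)}$.*

PROOF. Give a call to $tr$ the weight $|\psi|+\sum_i|\mathcal E_i|$, and a call to $ex$ the weight $\sum_i|\mathcal E_i|$. Every clause decreases the weight. We prove two statements by simultaneous induction on it.

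1. If $(w,s)\in\mathcal M\otimes\Gamma$, then $\psi$ holds at $(w,s)$ iff $\mathcal M,w\models tr(\Gamma,view(s),\psi)$.
2. $\mathcal M,w\models ex(\Gamma,X,\rho)$ iff $(w,s)\in\mathcal M\otimes\Gamma$ for some $s\in X$ with view $\rho$.

The $a$-successors of $(w,s)$ are the worlds $(v,s')$ with $v\in R_a(w)$ and $s'\in S_a(s)$. Grouping them by the view of $s'$ gives the case of $B_a$. The triple $(w,s,f)$ is a world iff $(w,s)$ is a world satisfying $Pre(f)$. This gives the step for $ex$. The remaining cases restate the truth conditions.

Finally, the recursion has depth at most $|\varphi|$ and a context has at most $2^{|\varphi|}$ tuples. The bounds follow. □

Call a subformula $B_b\psi$ of an epistemic formula *inner* if there is a subformula $B_b\psi'$, with the same agent $b$, such that $B_b\psi$ occurs in $\psi'$ outside the scope of every belief operator.

LEMMA 3. *Fix $\mathcal F$ and let $\varphi\in\mathcal L(\mathcal F)$.*

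*(a) If $\mathcal F$ has no fork, then $tr(\varphi)$ has polynomially many distinct subformulas, and it is computable in polynomial time as a directed acyclic graph.*

*(b) If $\mathcal F$ has no repeating fork, then $tr(\varphi)$ has polynomially many inner subformulas.*

*(c) For $\varphi\in\mathcal L^{ep}(\mathcal F)$, it suffices in (a) and (b) to exclude the forks that are also simple.*

*(d) For one agent, the conclusion of (a) holds for all union-free formulas with Euclidean event models.*

PROOF. In the absence of union, the context of a call to $tr$ is determined by the occurrence of $\psi$ in $\varphi$. In a call to $ex$, the context is a prefix of such a context, and $X$ is the corresponding projection of a set $\sigma_a$ from a call to $tr$. So we only have to count views in a fixed context of length $k$.

A *history* of a tuple $s$ is a sequence of words $u_1,\dots,u_k$ such that $s_i\in S_{u_i}(e_i)$ and each $u_{i+1}$ is a suffix of $u_i$. The recursion modifies tuples in three ways, and each preserves the existence of a history:

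- passing to a tuple in $S_a(s)$ appends $a$ to every word;
- deleting the last event deletes the last word;
- appending a designated event adds the word $\epsilon$.

Hence every view in a call is the view of a tuple with a history.

(a) Let $h$ be the number of relations $S_u$ of $\mathcal F$. Preorder them by putting $S_u\preceq S_{u'}$ when $S_u=S_{\alpha u'}$ for some $\alpha$. A history satisfies $S_{u_1}\preceq\dots\preceq S_{u_k}$. Its *profile* is the sequence of the equivalence classes of these relations. A profile is determined by the number of occurrences of each class, so there are at most $(k+1)^h$ profiles.

Let $s$ and $s'$ have histories $(u_i)$ and $(u'_i)$ with the same profile. Suppose that $S_b(s)$ and $S_b(s')$ are non-empty and distinct. Then $S_b(s_i)$ and $S_b(s'_i)$ are non-empty and distinct for some $i$, and $\mathcal E_i$ has frame $\mathcal F$. Choose $\alpha,\beta$ with $S_{u'_i}=S_{\beta u_i}$ and $S_{u_i}=S_{\alpha u_i'}$. We obtain a fork with $\gamma=u_i$, a contradiction.

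So each component of a view takes at most $(k+1)^h+1$ values, and there are polynomially many views. We represent a product set by its factors, compute $views(X)$ one factor at a time, and evaluate each call only once. This takes polynomial time.

(b) Every subformula that begins with $B_b$ has the form $tr(\Gamma,\sigma,B_b\psi)$. It depends only on the occurrence of $B_b\psi$ and on $\sigma_b$. If it is inner, it arises from a call whose closest enclosing belief clause is a clause for $B_b$. Then $\sigma$ is the view of a tuple with a history in which every word is empty or ends with $b$.

The empty words form a final segment, and there $s_i=e_i$. Fix the length of this segment and the profile. The argument of (a) shows that two distinct non-empty values of $\sigma_b$ would yield a repeating fork. So $\sigma_b$ takes at most $(k+1)^{h+1}+1$ values.

(c) Let $v_i$ be the word of belief operators on the path of the syntax tree from the $i$-th to the $k$-th dynamic operator of the context. Then the histories have the form $(v_1u,\dots,v_ku)$ for a single word $u$. Indeed, outside preconditions, $u$ is the word read since the $k$-th operator. Inside preconditions no event is appended, and the other two operations preserve this form.

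Now use the relation $S_u$ in place of the profile. Two tuples with the same $S_u$ satisfy $s_i,s_i'\in S_{v_iu}(e_i)$. So the forks obtained in (a) and (b) are simple.

(d) By (E), the view of a tuple is determined by the number of empty words in its history. □

An epistemic formula given as a directed acyclic graph can be evaluated bottom-up in polynomial time. We obtain:

THEOREM 1. *If $\mathcal F$ has no fork, model checking for $\mathcal L(\mathcal F)$ is in P. If $\mathcal F$ has no simple fork, model checking for $\mathcal L^{ep}(\mathcal F)$ is in P.*

### 3.2 Lower bound

We show that a fork can express a conjunction of exponentially many formulas.

Fix an agent $b$ and integers $n\ge1$ and $r\geq 0$. The atoms $p_1,\dots,p_n$ encode the *address* $p\in\{0,\dots,2^n-1\}$ of a world. Over other atoms we choose *colours*, which are pairwise inconsistent conjunctions of literals. We need the following colours:

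- an *active* colour $A$;
- *data* colours $D_0,\dots,D_r$;
- *path* colours $\lambda_0,\lambda_1,\dots$;
- a *probe* colour $P_\iota$ for each triple $\iota=(j,i,c)$ with $0\le j\le r$, $1\le i\le n$ and $c\in\{0,1\}$.

We identify these triples with $1,\dots,m$, and we put $Probe=\bigwedge_\iota\langle B_b\rangle P_\iota$.

Let $x^0,\dots,x^r$ be blocks of $n$ Boolean parameters $x^j_i$. A *schema* $\psi$ is a Boolean combination of atoms, parameters and expressions $\Diamond_j\delta$, where $\delta$ is a Boolean formula over the atoms. For a value $x$ of the parameters, the *instance* $\psi[x]$ replaces each parameter by its value and each $\Diamond_j\delta$ by
$$\langle B_b\rangle(D_j\wedge p=x^j\wedge\delta).$$

Given a word $a_1\dots a_\ell$, a *route* is a sequence $w_0R_{a_1}w_1\cdots R_{a_\ell}w_\ell$ in which $w_t\models\lambda_t$ for all $t<\ell$. With $\lambda_\ell=\top$, we put
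$$\Box_{t,t'}\varphi=B_{a_{t+1}}(\lambda_{t+1}\to\cdots B_{a_{t'}}(\lambda_{t'}\to\varphi)\cdots),\qquad \Box_{t,t}\varphi=\varphi.$$

LEMMA 4. *Let $\mathcal F$ have a fork with agent $b$. From a schema $\psi$ one can compute in polynomial time a formula $\forall\psi\in\mathcal L(\mathcal F)$ and a non-empty word $a_1\dots a_\ell$. The word depends only on $n$, $r$ and the fork. For every model and every $\lambda_0$-world $w_0$:*

*(i) if $w_0\models\forall\psi$ and a route from $w_0$ ends in a world $v\models A\wedge Probe$, then $v$ satisfies all instances of $\psi$;*

*(ii) if every $A$-world satisfies $Probe$ and all instances of $\psi$, then $w_0\models\forall\psi$.*

*If the fork is repeating, then $a_\ell=b$. If it is simple, then $\forall\psi$ uses only the frame $\mathcal F$ and Boolean preconditions.*

*Properties (i) and (ii) can also be achieved without a fork, for the one-letter word $b$, using unions of Boolean public announcements.*

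PROOF. We first store the parameters in a tuple of events, and then quantify over tuples.

*1. Storing the parameters.* Write $\{f,f'\}=\{f_0,f_1\}$ in such a way that there is an event $g\in S_b(f_1)\setminus S_b(f_0)$. For $\iota=(j,i,c)$, define the *mark*
$$\mu_\iota=P_\iota\vee(D_j\wedge p_i=c).$$
Let $\mathcal U_\iota$ be the event model on $\mathcal F$ in which $g$ has precondition $\top$ and all other events have precondition $\neg\mu_\iota$. Worlds with colour $A$ or a path colour satisfy no mark, so every event is executable in them. Let $\mathcal M^*=\mathcal M\otimes\mathcal U_1\otimes\dots\otimes\mathcal U_m$.

Obtain $\psi^\circ$ from $\psi$ by replacing $x^j_i$ by $\langle B_b\rangle P_{j,i,1}$ and $\Diamond_j\delta$ by $\langle B_b\rangle(D_j\wedge\delta)$. Put
$$Valid=\bigwedge_{j,i}\big(\langle B_b\rangle P_{j,i,1}\leftrightarrow\neg\langle B_b\rangle P_{j,i,0}\big),\qquad \psi^*=(A\wedge Valid)\to\psi^\circ .$$

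Consider $(v,s)\in\mathcal M^*$ with $v\models Probe$. If $S_b(s)$ is empty, then $Valid$ is false. Otherwise let $J=\{\iota:g\in S_b(s_\iota)\}$. A world of $R_b(v)$ has a copy among the $b$-successors of $(v,s)$ iff the indices of all its marks belong to $J$.

A $P_\iota$-world has the single mark $\mu_\iota$. So $\langle B_b\rangle P_\iota$ holds at $(v,s)$ iff $\iota\in J$. Consequently $Valid$ holds iff $J=\{(j,i,x^j_i)\}_{j,i}$ for some $x$. In that case a $D_j$-world of $R_b(v)$ has a copy iff its address is $x^j$. Hence $\psi^\circ$ holds at $(v,s)$ iff $\psi[x]$ holds at $v$.

Every set $J$ arises from a tuple in $\{f_0,f_1\}^m$. We have therefore proved:

- **(I)** If $v\models A\wedge Probe$ and $\psi^*$ holds at $(v,s)$ for all $s\in\{f,f'\}^m$, then $v$ satisfies all instances.
- **(II)** Under the hypothesis of (ii), $\psi^*$ holds everywhere in $\mathcal M^*$.

*2. Simple forks.* Take the word $\gamma$, which is non-empty since $f\neq f'$, and put
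$$\forall\psi=[\mathcal U_1,e]\cdots[\mathcal U_m,e]\,\Box_{0,\ell}\,\psi^*.$$
Given a route and $s\in\{f,f'\}^m$, choose for each $\iota$ a path of events from $e$ to $s_\iota$ labelled by $\gamma$. The worlds of the route are unmarked. So these paths lift it to a route of $\mathcal M^*$ ending in $(v,s)$. Now (I) gives (i), and (II) gives (ii).

*3. Other forks.* If $\alpha$ or $\beta$ is empty, then $f,f'\in S_\gamma(e)$ and step 2 applies. So assume both are non-empty. Replacing $\gamma$ by $\alpha\beta\gamma$, we may assume that $\gamma$ is non-empty too.

Take the word $(\alpha\beta)^m\gamma$, and put $t_\iota=(\iota-1)|\alpha\beta|$ and $t'_\iota=t_\iota+|\alpha|$. We let the update $\mathcal U_\iota$ take place either at time $t_\iota$ or at time $t'_\iota$. Define $\theta_{m+1}=\Box_{t_{m+1},\ell}\psi^*$ and, for $\iota\le m$,
$$\begin{aligned}
\xi_\iota&=[\mathcal U_\iota,e]\,[(\lambda_{t_{\iota+1}}\to\neg\theta_{\iota+1})!]\,\big((\lambda_{t_\iota}\to\Box_{t_\iota,t_{\iota+1}}\bot)\wedge(\lambda_{t'_\iota}\to\neg\Box_{t'_\iota,t_{\iota+1}}\bot)\big),\\
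\theta_\iota&=\langle\xi_\iota!\rangle\,\Box_{t_\iota,t'_\iota}\bot .
\end{aligned}$$
Put $\forall\psi=\theta_1$. It has polynomial size, because $\theta_{\iota+1}$ occurs only once in $\theta_\iota$.

The announcement inside $\xi_\iota$ deletes exactly the $\lambda_{t_{\iota+1}}$-worlds that satisfy $\theta_{\iota+1}$. So, in any model:

- at a $\lambda_{t_\iota}$-world, $\xi_\iota$ is equivalent to $[\mathcal U_\iota,e]\Box_{t_\iota,t_{\iota+1}}\theta_{\iota+1}$;
- at a $\lambda_{t'_\iota}$-world, $\xi_\iota$ is equivalent to $\neg[\mathcal U_\iota,e]\Box_{t'_\iota,t_{\iota+1}}\theta_{\iota+1}$;
- at worlds of the other path colours, $\xi_\iota$ is true.

It follows that, at a $\lambda_{t_\iota}$-world, $\theta_\iota$ is equivalent to
$$[\mathcal U_\iota,e]\Box_{t_\iota,t_{\iota+1}}\theta_{\iota+1}\ \wedge\ \Box_{t_\iota,t'_\iota}[\mathcal U_\iota,e]\Box_{t'_\iota,t_{\iota+1}}\theta_{\iota+1}.\tag{1}$$

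For (ii), use (II), (1) and downward induction on $\iota$. They show that $\theta_\iota$ holds at every $\lambda_{t_\iota}$-world of $\mathcal M\otimes\mathcal U_1\otimes\dots\otimes\mathcal U_{\iota-1}$.

For (i), fix a route and $s\in\{f,f'\}^m$. The part of the word after time $t_\iota$ defines the relation $S_\gamma$, and the part after time $t'_\iota$ defines $S_{\beta\gamma}$. So there is a path of events from $e$ to $s_\iota$ that follows the word to its end. It starts at time $t_\iota$ if $s_\iota=f$, and at time $t'_\iota$ if $s_\iota=f'$.

Lift the route along these paths, using the first conjunct of (1) in the former case and the second in the latter. By induction, $\theta_\iota$ holds at the lifted world at time $t_\iota$. Hence $\psi^*$ holds at $(v,s)$, and (I) applies.

*4. Union.* Put $\forall\psi=[\neg\mu_1!\cup\top!]\cdots[\neg\mu_m!\cup\top!]B_b\psi^*$. Let $J$ be the set of indices at which $\top$ is announced. A world survives iff the indices of all its marks lie in $J$, and every $J$ occurs. The analysis of step 1 then gives (i) and (ii). □

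THEOREM 2. *If $\mathcal F$ has a fork, model checking for $\mathcal L(\mathcal F)$ is NP-hard and coNP-hard. If it has a simple fork, the same holds for $\mathcal L^{ep}(\mathcal F)$.*

PROOF. Let $\psi$ be a Boolean formula in the parameters $x^0$. Take the model with total relations and one world for each of the colours $A$, $\lambda_t$ ($t<\ell$) and $P_\iota$. By Lemma 4, the $\lambda_0$-world satisfies $\forall\psi$ iff $\psi$ is a tautology. The language is closed under negation, so both bounds follow. □

## 4. SATISFIABILITY PROBLEM

For a fixed language and a fixed logic $L$, the *$L$-satisfiability problem* is the following.

**Input**: a formula $\varphi$;

**Output**: yes iff $\varphi$ holds at some world of some $L$-model.

The conditions of $L$ are imposed on the initial model. An update on an $L$-frame preserves all of them except possibly seriality.

THEOREM 3. *Let $L$ be any of the fifteen logics, and let event models range over $L$-frames.*

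1. *$L$-satisfiability for $\mathcal L_{DEL}$ is EXPSPACE-complete if $L$ is K4-like, and NEXPTIME-complete otherwise. Unions of Boolean public announcements suffice for hardness.*
2. *Without union, the problem is NP-complete if $L$ is Euclidean and there is one agent. In all other cases the complexity is as in 1. One fixed frame with at most three events and Boolean preconditions then suffices for hardness.*

THEOREM 4. *Let $L$ be any of the fifteen logics and let $\mathcal F$ be a finite $L$-frame. Then $L$-satisfiability for $\mathcal L(\mathcal F)$ is:*

1. *NP-complete if $\mathcal F$ has no fork, $L$ is Euclidean and there is one agent;*
2. *PSPACE-complete in all other cases where $\mathcal F$ has no fork;*
3. *EXPSPACE-complete if $\mathcal F$ has a repeating fork and $L$ is K4-like;*
4. *NEXPTIME-complete in all other cases where $\mathcal F$ has a fork.*

*The same classification holds for $\mathcal L^{ep}(\mathcal F)$ when only simple forks are counted.*

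By Example 1, semi-private announcements are thus NEXPTIME-complete over S5 and EXPSPACE-complete over S4. Private announcements are PSPACE-complete over multi-agent KD45. Over K, the frame of Example 1(c) is PSPACE-complete with epistemic preconditions and NEXPTIME-complete with dynamic ones.

### 4.1 Upper bound

We need bounds for epistemic logic in terms of the number of *distinct* subformulas. The methods are those of [Ladner, 1977] and [Halpern and Moses, 1992]. We give a proof in order to cover all fifteen logics and to obtain item (c).

LEMMA 5. *Let $\chi$ be an epistemic formula of modal depth $d\geq1$, with $N$ distinct subformulas of which $\nu$ are inner.*

*(a) The $L$-satisfiability of $\chi$ is decidable in space polynomial in $N$.*

*(b) If $L$ is not K4-like and $\chi$ is $L$-satisfiable, it has an $L$-model with $N^{O(d^2)}$ worlds. For one agent and Euclidean $L$, $O(N)$ worlds suffice.*

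*(c) If $L$ is K4 or KD4 and $\chi$ is $L$-satisfiable, it has an $L$-model with $(N2^\nu)^{O(d)}$ worlds.*

PROOF. Let $\Phi_k$ be the set of subformulas of depth at most $k$. A *$k$-type* is a subset of $\Phi_k$ that respects $\neg$ and $\wedge$. It is *realized* if it is the set of formulas of $\Phi_k$ true at some world of an $L$-model.

An *$a$-block* for a $k$-type $t$ is a finite set with a root and one relation $\to$ satisfying the conditions of $L$. Each point $y$ is labelled by a $k_y$-type $t_y$. The root is labelled by $t$, and the other points have $k_y<k$. We require:

**(∗)** If $B_a\psi\in\Phi_{k_y}$, then $\psi\in\Phi_{k_{y'}}$ whenever $y\to y'$. Moreover, $B_a\psi\in t_y$ iff $\psi\in t_{y'}$ for all such $y'$.

By induction on $k$, call a type *good* if, for every $a$, it has an $a$-block whose non-root labels are good. A $0$-type is good, using a single point with a loop.

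*Good types are realized.* Start from a point labelled $t$ and attach to it one block for each agent. To each non-root point of an $a$-block, attach an $a'$-block for its label, for every $a'\neq a$. Repeat this process, which stops because the levels decrease.

Each agent's relation is a disjoint union of blocks. So, reading the valuation from the labels, we get an $L$-model. By (∗) and induction on formulas, a formula of $\Phi_{k_y}$ is true at $y$ iff it belongs to $t_y$. If all blocks have at most $z$ points, the model has $z^{O(d)}$ worlds.

*Realized types are good.* Let $t$ be the $k$-type of $w$ in an $L$-model, with $k\ge1$, and fix $a$. By induction, the good and the realized types coincide at lower levels.

For each world $v$, choose at most $N+1$ *witnesses* in $R_a(v)$. We take one refuting $\psi$ for each subformula $B_a\psi$ false at $v$, and one arbitrary successor if there is any.

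*Plain logics.* Unravel the witness relation from $w$ into a tree of depth at most $k$. Label a point at depth $j$ by the $(k-j)$-type of its world. Close the child relation under reflexivity and symmetry as $L$ requires, and add loops at depth $k$.

Every arrow leaving a point of depth less than $k$ comes from an arrow of $R_a$, so (∗) holds. This block has $N^{O(k)}$ points. The existence of a block of this shape can be tested depth-first in polynomial space, with goodness tests at lower levels.

*Euclidean logics.* Keep $w$, its witnesses, and the witnesses of one witness $v$ of $w$, if there is one. Restrict $R_a$ to these worlds, and label the non-root points by their $(k-1)$-types.

By (E), the witnesses of $v$ serve for every non-root point. So (∗) holds, and seriality is preserved. The other conditions pass to subframes. This block has $O(N)$ points, so all candidates can be enumerated in polynomial space. For one agent the model consists of a single block. This proves (b).

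*K4-like logics.* Let $G$ be the set of good $(k-1)$-types that contain $\psi$ whenever $B_a\psi\in t$. For S4, keep only the *reflexive* types, those that contain $\psi$ whenever they contain $B_a\psi$. Put $t'\to t''$ if $t''$ contains $\psi$ and $B_a\psi$ for each $B_a\psi\in t'$. This relation is transitive.

The *demands* of $t'$ are a successor omitting $\psi$ for each $B_a\psi\in\Phi_{k-1}\setminus t'$, and some successor if $L$ is serial. Let $G^*$ be the largest subset of $G$ that meets the demands of all its members. It contains the types of the worlds of $R_a(w)$. Hence $t$ passes the following test:

- for each $B_a\psi\in\Phi_k\setminus t$, some member of $G^*$ omits $\psi$;
- $G^*$ is non-empty if $L$ is serial;
- $t$ is reflexive if $L$ is S4.

Conversely, any $k$-type passing this test has a block. It consists of $G^*$ and a root that sees all of $G^*$, with a loop at the root for S4.

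The demands and successors of a type depend only on its $B_a$-formulas. So $t'\in G$ belongs to $G^*$ iff each of its demands is met by some $t''\in G$ of one of two kinds: $t''$ has the same $B_a$-formulas as $t'$, or it has strictly more and belongs to $G^*$. This recursion has depth at most $N+1$, so the test takes polynomial space.

In all three families, goodness at level $k$ is decided in polynomial space with calls to lower levels. There are $d+1$ levels, which proves (a).

*Proof of (c).* At non-root points, require (∗) only for inner formulas. When $k\geq1$, require also that no point sees the root.

The gluing argument still applies, with one restriction. At a non-root point of an $a$-block, we claim agreement with the label only for formulas whose outermost modal subformulas for agent $a$ are inner. This suffices for the induction, because $\psi$ is such a formula whenever $B_a\psi$ is a subformula of $\chi$.

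To build a small block, let $in(v)$ be the set of inner $B_a$-formulas true at $v\in R_a(w)$. Choose one representative in $R_a(w)$ for each value of $in$. Keep the witnesses of $w$ and of the representatives, labelled by their $(k-1)$-types. By transitivity they all lie in $R_a(w)$. Add a new root, labelled $t$, that sees all of them.

Put $v\to v'$ if $\psi$ and $B_a\psi$ hold at $v'$ for every $B_a\psi\in in(v)$. This relation is transitive, and $v$ sees all witnesses of its representative. So we have a block in the modified sense, with $O(N2^\nu)$ points. □

PROPOSITION 1. *The upper bounds of Theorems 3 and 4 hold.*

PROOF. Apply Lemma 5 to $tr(\varphi)$. By Lemma 2, $N\le2^{O(|\varphi|^2)}$ and $d\le|\varphi|$. So Lemma 5(a) gives EXPSPACE for every $L$. If $L$ is not K4-like, Lemma 5(b) lets us guess and check a model of size $2^{|\varphi|^{O(1)}}$, which gives NEXPTIME.

If $\mathcal F$ has no fork, then $N$ is polynomial by Lemma 3(a). Lemma 5 gives PSPACE, and NP for one agent and Euclidean $L$. Lemma 3(d) gives the NP bound of Theorem 3 in the same way.

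It remains to treat a K4-like $L$ and a frame that has a fork but no repeating fork. By Lemma 1, $L$ is not S4. By Lemma 3(b), $\nu$ is polynomial, so Lemma 5(c) gives NEXPTIME.

For $\mathcal L^{ep}(\mathcal F)$, use Lemma 3(c). □

### 4.2 Lower bound

A *constraint* is a Boolean formula $\Theta(x^1,\dots,x^r;y_1,\dots,y_r)$, where each $x^j$ is a block of $n$ variables. A *table* $\tau:\{0,\dots,2^n-1\}\to\{0,1\}$ *satisfies* $\Theta$ if
$$\Theta(x^1,\dots,x^r;\tau(x^1),\dots,\tau(x^r))$$
is true for all $x^1,\dots,x^r$. In the *table game*, the entries $\tau(0),\tau(1),\dots$ are chosen in order, the even ones by Eve and the odd ones by Adam. Eve wins if $\tau$ satisfies $\Theta$.

The next lemma is the succinct form of the Cook–Levin theorem. Its first half is the hardness of oracle satisfiability [Babai et al., 1991].

LEMMA 6. *Deciding whether some table satisfies $\Theta$ is NEXPTIME-hard. Deciding whether Eve has a winning strategy is EXPSPACE-hard.*

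PROOF. EXPSPACE equals alternating exponential time [Chandra et al., 1981]. Take an alternating machine that runs for exactly $T$ steps, where $T$ is even and exponential in the input length. We may assume that its choices are binary and alternate, starting with an existential one.

The entries $\tau(0),\dots,\tau(T-1)$ encode the choices. The entries $\tau(T),\tau(T+2),\dots$ encode the space-time diagram of the resulting run. The remaining entries are ignored.

The diagram is correct and accepting iff it violates no local condition. Each condition involves a constant number of entries. A circuit of polynomial size decides from their positions and values whether they form a violation. Let $\Theta$ read gate values from additional blocks $x^j$, and let it say that there is no violation if these gate values are correct.

Then Eve wins iff the machine accepts. For a nondeterministic machine, the same construction gives the first claim. □

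In the reductions, a further atom $q$ is the *value* of a world. Comparisons of addresses, such as $x^0=p+1$, stand for Boolean formulas of polynomial size. Addition does not wrap around.

PROPOSITION 2. *Let $\mathcal F$ have a fork. Then satisfiability for $\mathcal L(\mathcal F)$ is NEXPTIME-hard over every class of models containing the finite models with total relations.*

PROOF. Given $\Theta$, put
$$\begin{aligned}
\psi&=\bigwedge_{j=2}^r\big(x^1=x^j\to(\Diamond_1q\leftrightarrow\Diamond_jq)\big)\wedge\Theta(x^1,\dots,x^r;\Diamond_1q,\dots,\Diamond_rq),\\
\varphi&=\lambda_0\wedge\neg\Box_{0,\ell}\neg(A\wedge Probe)\wedge\forall\psi .
\end{aligned}$$

Suppose that $\varphi$ holds at a world of any model. By Lemma 4(i), some world $v$ satisfies all instances of $\psi$. Put $\tau(y)=1$ iff $v\models\langle B_b\rangle(D_1\wedge p=y\wedge q)$. By the first conjunct of $\psi$, each $D_j$ with $j\geq1$ defines the same table. By the second, $\tau$ satisfies $\Theta$.

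Conversely, let $\tau$ satisfy $\Theta$. Take one world for each of the colours $A$, $\lambda_t$ ($t<\ell$) and $P_\iota$. For each $j\ge1$ and each $y$, add a $D_j$-world with address $y$ and value $\tau(y)$. Make all relations total. The $A$-world satisfies $Probe$ and all instances of $\psi$. By Lemma 4(ii), $\varphi$ holds at the $\lambda_0$-world. □

PROPOSITION 3. *Let $\mathcal F$ have a repeating fork. Then satisfiability for $\mathcal L(\mathcal F)$ is EXPSPACE-hard over every class of transitive models containing the finite models whose relations are partial orders.*

PROOF. We reduce from the table game. Positions of the game will be worlds of two new colours $C_0$ and $C_1$, according to the parity of the last move. A position records an entry of the table by ceasing to see the data worlds that contradict it.

Put $move_0=\Diamond_0q\wedge\Diamond_0\neg q$ and $move_1=\Diamond_0\top$. For $c\in\{0,1\}$, let $\psi_c$ be the conjunction of
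$$x^0=p+1\ \to\ move_c,\tag{2}$$
$$\bigwedge_{j=1}^r\Big(x^j=p\ \to\ (q\to\neg\Diamond_j\neg q)\wedge(\neg q\to\neg\Diamond_jq)\Big),\tag{3}$$
$$p=2^n-1\ \to\ \bigwedge_{j=1}^r\Diamond_j\top\ \wedge\ \Theta(x^1,\dots,x^r;\Diamond_1q,\dots,\Diamond_rq).\tag{4}$$
Form $\forall\psi_c$ by Lemma 4, with $A=C_c$ and $D_0=C_{1-c}$. The two formulas share the other colours and the word, which ends with $b$. Put
$$\begin{aligned}
Start&=B_b\big((C_0\vee C_1)\to Probe\big)\wedge\langle B_b\rangle(C_0\wedge p=0),\\
\varphi&=\lambda_0\wedge\neg\Box_{0,\ell-1}\neg Start\wedge\forall\psi_0\wedge\forall\psi_1 .
\end{aligned}$$

*1. From a model to a strategy.* Suppose that $\varphi$ holds in a transitive model. Let $w$ be the $Start$-world provided by the second conjunct. Since $a_\ell=b$, every world of $R_b(w)$ ends a route. By Lemma 4(i), every $C_c$-world of $R_b(w)$ satisfies all instances of $\psi_c$.

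During the play, Eve maintains a chain $wR_bv_0R_bv_1\cdots$. The world $v_i$ has colour $C_{i\bmod2}$, address $i$ and value $\tau(i)$. By transitivity, every $v_i$ lies in $R_b(w)$.

The formula $Start$ provides $v_0$, and Eve plays its value. If $i$ is even, (2) provides a world $v_{i+1}$ for either move of Adam. If $i$ is odd and is not the last address, (2) provides some $v_{i+1}$, and Eve plays its value.

Let $v$ be the last world of the chain. By transitivity, $R_b(v)\subseteq R_b(v_i)$ for all $i$. Let $1\le j\le r$. By (3) at $v_i$, every $D_j$-world of $R_b(v)$ with address $i$ has value $\tau(i)$. By (4), there is such a world. So $\Diamond_jq$ has the truth value $\tau(x^j)$ at $v$, and (4) shows that $\tau$ satisfies $\Theta$.

*2. From a strategy to a model.* Fix a winning strategy for Eve. The model has the following worlds:

- a world $w_t$ of colour $\lambda_t$ for each $t<\ell$;
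- a world for each probe colour;
- for each $1\le j\le r$, each address $y$ and each bit $c$, a $D_j$-world $(j,y,c)$ with address $y$ and value $c$;
- for each partial play $\tau(0)\dots\tau(i)$ consistent with the strategy, a world with colour $C_{i\bmod 2}$, address $i$ and value $\tau(i)$.

All agents have the same relation. Every world sees itself. The world $w_t$ sees all worlds except $w_0,\dots,w_{t-1}$. A partial play $\tau(0)\dots\tau(i)$ sees its extensions, the probes, and the worlds $(j,y,c)$ such that $y>i$ or $c=\tau(y)$.

Extending a play only shrinks the set of visible data worlds, so this relation is a partial order. Every partial play satisfies $Probe$ and all instances of (2) and (3). It satisfies those of (4) because the strategy is winning. The world $w_{\ell-1}$ satisfies $Start$. By Lemma 4(ii), $w_0\models\varphi$. □

PROOF OF THEOREMS 3 AND 4. The upper bounds are Proposition 1. A model with total relations is an $L$-model for every $L$, and a model with partial orders is an $L$-model for every K4-like $L$. So Propositions 2 and 3 give the lower bounds in cases 3 and 4 of Theorem 4. For a simple fork, the reductions use only Boolean preconditions, which covers $\mathcal L^{ep}(\mathcal F)$.

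The lower bounds in cases 1 and 2 already hold for epistemic formulas, as does the NP lower bound of Theorem 3. NP-hardness is that of propositional logic. PSPACE-hardness is known for the non-Euclidean logics with one agent [Ladner, 1977; Chen and Lin, 1994], and for all fifteen logics with at least two agents [Halpern and Moses, 1992; Spaan, 1993].

For item 1 of Theorem 3, run the same two reductions with the union version of Lemma 4, whose word ends with $b$.

For item 2, it remains to exhibit an $L$-frame with a simple repeating fork. With at least two agents, take Example 1(a). With one agent and a K4-like logic, take the reflexive chain on two events. With one agent and a plain logic, take the reflexive and symmetric path on three events. The last two frames have such a fork by Lemma 1. □

## 5. RELATED WORK

### 5.1 Satisfiability

The closest work is [Aucher and Schwarzentruber, 2013]. The NEXPTIME-completeness result proved there is the case $L=\mathrm K$ of Theorem 3 with union. The idea of selecting a valuation by a sequence of binary choices of updates comes from that paper. Lemma 4 makes these choices with an arbitrary fork instead of union.

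Lutz [2006] showed that public announcements give exponential succinctness without raising the complexity of satisfiability. Lemma 3 extends the second phenomenon to all frames without a fork. Step 3 of Lemma 4 exploits the first, by using announcements to avoid copying a subformula.

Singh, Lodaya and Khemani [2022] work over transitive models and announce polynomial space algorithms for a union-free sublanguage. Since PSPACE $\ne$ EXPSPACE, Theorem 3 rules out such a bound for satisfiability when the number of successive updates is unbounded.

With common knowledge, satisfiability is 2EXPTIME-complete [Charrier and Schwarzentruber, 2018]. That operator is not part of our languages.

### 5.2 Products of modal logics

Our bounds parallel those for products with S5. The logic K × S5 is NEXPTIME-complete [Marx, 1999], while K4 × S5 and S4 × S5 are EXPSPACE-complete [Hertling and Krommes, 2019]. Tuples of events resemble the S5 coordinate of such a product, but atoms cannot depend on them, so information has to be stored in the set of visible worlds. The reduction of Proposition 3 is a succinct version of the encoding of quantifier games in [Ladner, 1977].

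### 5.3 Model checking

Model checking for $\mathcal L_{DEL}$ is PSPACE-complete [Aucher and Schwarzentruber, 2013]. De Haan and van de Pol [2018] proved that it remains so for semi-private announcements with two agents, which is stronger than Theorem 2 for that frame. They also studied the boundary of tractability for S5 models. Unless P = NP, Theorems 1 and 2 locate this boundary for every fixed frame.

## 6. CONCLUDING REMARKS

The exponential cost of event models does not come from the union operator. It appears as soon as the event frame has a fork. Its size depends on the base logic: with transitivity but without Euclideanness, a repeating fork raises the complexity to EXPSPACE.

Three questions are not settled here. Theorem 2 does not give the exact complexity of model checking for each frame with a fork. Our lower bounds for non-simple forks use public announcements, so we do not classify all languages that have dynamic preconditions but omit these announcements. Finally, it would be interesting to have a classification by frames in the presence of common knowledge.
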